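\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dz}{\,\mathrm{d}z}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\divergence}{div}

\begin{document}

\title[Gradient bounds for parabolic systems with Orlicz growth]{A short
proof of the gradient bound for parabolic systems of Uhlenbeck type with
Orlicz growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
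  We give a short proof of the local gradient estimate of Diening, Scharle
  and Schwarzacher for $\phi$-caloric functions. It applies to systems in
  every dimension, under the original assumptions. A convexity argument
  reduces the estimate to uniformly parabolic systems, where it follows
  from one test function and one ordinary differential inequality. The
  proof needs no second order theory for degenerate systems, no shifted or
  conjugate N-functions, and no iteration.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the interior gradient bound for
\emph{$\phi$-caloric functions}, that is, for local weak solutions of
\begin{align}
  \label{eq:phicaloric}
  \partial_t u-\divergence\Big(\frac{\phi'(\abs{\nabla u})}{\abs{\nabla u}}
  \nabla u\Big)=0 .
\end{align}
Here $\phi$ is a convex function for which $s\phi''(s)$ and $\phi'(s)$ are
comparable. The model $\phi(s)=s^p/p$, $1<p<\infty$, gives the parabolic
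$p$-Laplace system, whose solutions are called \emph{$p$-caloric}.

To be precise, let $J\subset\R$ be an interval, $\Omega\subset\R^n$ a domain
and $n,N\geq1$. A map $u\colon J\times\Omega\to\R^N$ is a local weak solution
if $u\in L^\infty(J;L^2(\Omega))$, $\phi(\abs{\nabla u})\in
L^1(J\times\Omega)$, and \eqref{eq:phicaloric} holds in the sense of
distributions.

For power growth, gradient regularity is due to Uhlenbeck~\cite{Uhl77} for
elliptic systems and to DiBenedetto and
Friedman~\cite{DiBFri84,DiBFri85} for parabolic ones, see
also~\cite[Chapter~VIII]{DiB93}. For Orlicz growth, Lieberman~\cite{Lie06}
reduced the H\"older continuity of the gradient to its boundedness.
Boundedness was then obtained by Baroni and Lindfors~\cite{BarLin17} for
equations and by Diening, Scharle and Schwarzacher~\cite{DSS} for systems.
The estimate of~\cite{DSS}, which is Theorem~\ref{thm:main} below, has no
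additive constant. In the model case it reaches down to $p=2-\frac4n$,
provided that $\nabla u\in L^2_{\mathrm{loc}}$.

Related bounds have been proved since. Ok, Scilla and
Stroffolini~\cite{OSS} treat systems whose lower growth exponent exceeds
$\frac{2n}{n+2}$, without assuming $\nabla u\in L^2_{\mathrm{loc}}$. They use
one Moser iteration for $u$, a difference quotient and covering argument for
$\nabla^2u$, and a second Moser iteration for $\nabla u$.
Antonini~\cite{Ant26} treats scalar equations, in the same range or for
bounded solutions, by linear theory on intrinsic cylinders and interpolation
on nested cylinders. Oh~\cite{Oh26} combines truncation of the growth with
Moser iteration for superquadratic double phase systems. These results do
not cover the whole range of Theorem~\ref{thm:main}.

Most of the work in~\cite{DSS} goes into differentiating the system. One
first shows that $\sqrt{\phi'(\abs{\nabla u})/\abs{\nabla u}}\,\nabla u$ is
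weakly differentiable, by adapting the Orlicz difference quotient argument
of Diening and Ettwein~\cite{DieE08}. A weighted version of this estimate
then requires a second difference quotient argument, an approximation by
shifted N-functions, and strong convergence of the approximating gradients.
A De Giorgi iteration completes the proof.

Our main point is that no differentiability theory for
\eqref{eq:phicaloric} is needed. We approximate $u$ by solutions of
uniformly parabolic systems, for which second derivatives exist as in the
linear theory. The obstacle is that, for subquadratic growth, the natural
energy does not control the $L^2$-norm of the approximating gradients, while
this norm appears in the estimate. We therefore add to the potential a small
multiple of the very quantity that has to be controlled. If the errors of
the approximation are much smaller than this multiple, a single energy
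identity gives both the required bound and the convergence of the solutions.
Convergence in the sense of distributions suffices, since all that has to
pass to the limit is a bound of the gradient by a constant.

The iteration can be dropped as well. We move the level and the cut-off
function with the same real parameter, and integrate a differential
inequality in this parameter. Apart from basic facts on Sobolev functions,
the only result we quote is the solvability of parabolic problems with a
Lipschitz continuous, strongly monotone operator.

\section{Notations and main results}
\label{sec:main}

We write $z=(t,x)$. The gradient $\nabla$ acts in $x$ only, matrices carry
the Euclidean product $P:P'$ and norm $\abs P$, and $\sup$ is the essential
supremum. For a cylinder $Q=(t_0-\alpha R^2,t_0)\times B_R(x_0)$ and $r>0$ we
put
\[
  rQ:=(t_0-r\alpha R^2,t_0)\times B_{rR}(x_0).
\]
A function $\rho$ on $(0,\infty)$ is \emph{almost increasing}, with constant
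$L\geq1$, if $\rho(s_1)\leq L\rho(s_2)$ whenever $s_1\leq s_2$.

\begin{assumption}
  \label{ass:main}
  The function $\phi\in C^1([0,\infty))\cap C^2((0,\infty))$ is convex and
  unbounded, $\phi(0)=\phi'(0)=0$, and for some $\Lambda\geq1$
  \begin{align*}
    \Lambda^{-1}\phi'(s)\leq s\phi''(s)\leq\Lambda\phi'(s)
    \qquad\text{for all }s>0.
  \end{align*}
\end{assumption}

Unless stated otherwise, $c,c_0,c_1,\dots$ are positive constants depending
only on $n$ and $\Lambda$, and $f\lesssim g$ means $f\leq cg$. Throughout,
\[
  \rho(s):=\phi(s)^{\frac n2}s^{2-n}\quad\text{for }s>0,\qquad
  \rho(0):=\limsup_{s\searrow0}\rho(s).
\]
The result to be proved is \cite[Theorem~2.2]{DSS}.

\begin{theorem}
  \label{thm:main}
  Suppose that Assumption~\ref{ass:main} holds and that $\rho$ is almost
  increasing with constant $L$. If $u$ is a local weak solution of
  \eqref{eq:phicaloric} with $\nabla u\in L^2_{\mathrm{loc}}(J\times\Omega)$,
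  and $Q=(t_0-\alpha R^2,t_0)\times B_R(x_0)$ satisfies $2Q\subset
  J\times\Omega$, then
  \begin{align}
    \label{eq:main}
    \min\bigg\{\sup_Q\frac{\rho(\abs{\nabla u})}{\alpha^{\frac{2-n}2}},\,
    \sup_Q\frac{\abs{\nabla u}^2}{\alpha}\bigg\}
    \leq cL\fint_{2Q}\frac{\abs{\nabla u}^2}{\alpha}+\phi(\abs{\nabla u})\dz .
  \end{align}
\end{theorem}

The choice $\phi(s)=s^p/p$ gives the estimate for $p$-caloric functions.

\begin{corollary}
  Let $p>1$ and $\nu:=n(p-2)+4\geq0$. If $u$ is $p$-caloric, $\nabla u\in
  L^2_{\mathrm{loc}}(J\times\Omega)$ and $Q$ is as above, then
  \begin{align*}
    \min\bigg\{\sup_Q\frac{\abs{\nabla u}^{\frac\nu2}}{\alpha^{\frac{2-n}2}},\,
    \sup_Q\frac{\abs{\nabla u}^2}{\alpha}\bigg\}
    \leq c(n,p)\fint_{2Q}\frac{\abs{\nabla u}^2}{\alpha}+\abs{\nabla u}^p\dz .
  \end{align*}
\end{corollary}

\begin{remark}
  The dependence on $n$ and $L$ is left implicit in~\cite{DSS}, where $L$
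  enters when $\rho(\abs{\nabla u})$ is bounded from below on a level set.
  For $n\leq4$ one can always take $L=1$, because $\phi(s)/s$ is increasing.
  The convention for $2Q$ is immaterial: in the proof, $\frac32Q$ and $2Q$
  may be replaced by $r_1Q$ and $r_2Q$ for any fixed $1<r_1<r_2$.
\end{remark}

We deduce Theorem~\ref{thm:main} from the following smallness criterion,
which requires no monotonicity of $\rho$. Both are proved at the end of
Section~\ref{sec:bounds}.

\begin{theorem}
  \label{thm:level}
  Suppose that Assumption~\ref{ass:main} holds. There is
  $c_0=c_0(n,\Lambda)>0$ with the following property. If $u$ and $Q$ are as
  in Theorem~\ref{thm:main}, $\lambda>0$ and
  \begin{align}
    \label{eq:level}
    \fint_{2Q}\frac{\abs{\nabla u}^2}{\alpha}+\phi(\abs{\nabla u})\dz
    \leq c_0\inf_{s\geq\lambda}
    \min\bigg\{\frac{\rho(s)}{\alpha^{\frac{2-n}2}},\frac{s^2}{\alpha}\bigg\},
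  \end{align}
  then $\abs{\nabla u}\leq2\lambda$ almost everywhere in $Q$.
\end{theorem}

Let us record where the ingredients come from. The pointwise computation in
Lemma~\ref{lem:energy} is the classical one for systems of Uhlenbeck type,
see \cite{Uhl77,DiBFri84} and \cite[Theorem~3.5]{DSS}. Approximation by
coefficients that are bounded above and below is used by Cianchi and
Maz'ya~\cite{CiaMaz14} and in~\cite{Oh26}. Mollified data together with a
vanishing extra term are familiar from problems with
$(p,q)$-growth~\cite{ELM04}. In Lemma~\ref{lem:approx} the extra term acts as
a Tikhonov regularization, and convexity is used in the spirit of Brezis and
Ekeland~\cite{BreEke76}. From~\cite{DSS} we take the idea of measuring level
sets with the weight $\abs{\nabla u}^2+\phi(\abs{\nabla u})$, the way $\rho$
enters, and the Sobolev step for $n\geq3$. For $n=2$ we follow the usual proof
of Ladyzhenskaya's inequality, as does~\cite{Oh26}. Differential
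inequalities for level sets go back at least to
\cite[Chapter~2, \S5]{LadUra68}, and Tilli~\cite{Til06} used a differential
inequality in place of De Giorgi's iteration for elliptic equations.

\section{Differentiability and approximation}
\label{sec:diff}

In this section we prove an energy inequality for uniformly parabolic
systems and show that their solutions approximate every $\phi$-caloric
function with square integrable gradient. In all lemmas of this section and
the next,
\[
  Q=(-1,0)\times B_1(0),\qquad Q':=\tfrac32Q=:I\times B,
\]
and integrals with respect to $\mathrm{d}z$ extend over $Q'$ unless indicated
otherwise.

By Assumption~\ref{ass:main}, $s^{-1/\Lambda}\phi'(s)$ is non-decreasing and
$s^{-\Lambda}\phi'(s)$ is non-increasing. Hence $\phi'$ is positive and
unbounded on $(0,\infty)$, and $\phi(2s)\leq2^{1+\Lambda}\phi(s)$. We put
$a(s):=\phi'(s)/s$ and $A(P):=a(\abs P)P$, with $A(0):=0$. Then $b=a$
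satisfies
\begin{align}
  \label{eq:structure}
  \Lambda^{-1}b(s)\leq b(s)+sb'(s)\leq\Lambda b(s).
\end{align}
This condition also holds for positive constants, and it is preserved by sums
and positive multiples. It implies
\begin{align}
  \label{eq:conseq}
  \abs{sb'(s)}\leq\Lambda b(s)\qquad\text{and}\qquad
  s^2b(s)\leq(1+\Lambda)\int_0^srb(r)\dr,
\end{align}
the latter by integrating $(s^2b)'\leq(1+\Lambda)sb$.

We call $b\colon[0,\infty)\to(0,\infty)$ a \emph{regular coefficient} if it is
$C^1$ and satisfies \eqref{eq:structure} on some interval
$[s_0,s_1]\subset(0,\infty)$, and is constant on $[0,s_0]$ and on
$[s_1,\infty)$. We set $b':=0$ at $s_0$ and $s_1$. This does not affect the
chain rule, as the gradient of a Sobolev function vanishes almost everywhere
on each level set. Off two spheres, the derivative of $A_b(P):=b(\abs P)P$ is
symmetric with eigenvalues among $b(s)$ and $b(s)+sb'(s)$, where $s=\abs P$.
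So $A_b$ is Lipschitz continuous and strongly monotone, with constants
depending on $b$. By a solution of
\begin{align}
  \label{eq:regular}
  \partial_tw=\divergence A_b(\nabla w)\qquad\text{in }Q'
\end{align}
we mean a distributional solution $w\in L^2(I;W^{1,2}(B;\R^N))$.

The time derivative is handled by the usual chain rule.

\begin{lemma}
  \label{lem:chain}
  Let $y,G_1,\dots,G_n$ be vector valued, with $y,\nabla y,G_i\in
  L^2_{\mathrm{loc}}$ and $\partial_ty=\sum_i\partial_iG_i$ in an open subset
  of $Q'$. If $H$ is a $C^1$ function with Lipschitz continuous gradient
  $DH$, then for every Lipschitz function $\zeta$ with compact support in
  this set
  \[
    \int H(y)\,\partial_t\zeta\dz
    =\sum_i\int G_i\cdot\partial_i\big(\zeta\,DH(y)\big)\dz .
  \]
\end{lemma}

\begin{proof}
  For space-time mollifications $y^k$, $G_i^k$ this is an integration by
  parts. Locally, $H(y^k)\to H(y)$ in $L^1$, while $G_i^k\to G_i$ and
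  $DH(y^k)\to DH(y)$ in $L^2$. The gradients of $DH(y^k)$ are locally bounded
  in $L^2$ and therefore converge weakly. So the identity passes to the
  limit.
\end{proof}

\begin{lemma}
  \label{lem:energy}
  Let $b$ be a regular coefficient, $w$ a solution of \eqref{eq:regular},
  $v:=\abs{\nabla w}$ and $\gamma>0$. Let $\eta\geq0$ be a Lipschitz function
  vanishing near the parabolic boundary of $Q'$. Then $\nabla^2w\in
  L^2_{\mathrm{loc}}(Q')$ and
  \begin{align}
    \label{eq:energy}
    \begin{aligned}
      &\sup_I\int_B(v-\gamma)_+^2\eta^2\dx
      +\int b(v)\abs{\nabla(v-\gamma)_+}^2\eta^2\dz\\
      &\qquad\lesssim E(\gamma,\eta):=
      \int(v-\gamma)_+^2\big(b(v)\abs{\nabla\eta}^2
      +\eta\abs{\partial_t\eta}\big)\dz .
    \end{aligned}
  \end{align}
\end{lemma}

\begin{proof}
  Let $y$ be a spatial difference quotient of $w$ and $G$ the same difference
  quotient of $A_b(\nabla w)$. Then $\partial_ty=\divergence G$,
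  $\abs G\leq c(b)\abs{\nabla y}$ and $\abs{\nabla y}^2\leq c(b)\,G:\nabla y$.
  We apply Lemma~\ref{lem:chain} with $H(y)=\frac12\abs y^2$ and the test
  function $\zeta^2$, where $\zeta\in C_0^\infty(Q')$. Young's inequality
  gives $\norm{\zeta\nabla y}_2\leq c(b,\zeta)\norm{\nabla w}_2$ for all small
  step sizes. Thus $\nabla^2w\in L^2_{\mathrm{loc}}(Q')$. Only this
  qualitative fact is used below.

  Writing $b$ and $b'$ for $b(v)$ and $b'(v)$, we now have
  \[
    \partial_t\partial_jw=\sum_i\partial_iG_{ij},\qquad
    G_{ij}:=b\,\partial_i\partial_jw+b'\,\partial_jv\,\partial_iw
    \in L^2_{\mathrm{loc}}(Q').
  \]
  On $\{v>0\}$ the relations
  $\sum_j\partial_jw\cdot\partial_i\partial_jw=v\,\partial_iv$ and
  $\abs{\nabla v}\leq\abs{\nabla^2w}$ yield
  \begin{align}
    \label{eq:first}
    \sum_{i,j}G_{ij}\cdot\partial_i\partial_jw
    &=b\abs{\nabla^2w}^2+vb'\abs{\nabla v}^2
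    \geq\Lambda^{-1}b\abs{\nabla v}^2,\\
    \label{eq:second}
    \sum_jG_{ij}\cdot\partial_jw&=v\,(M\nabla v)_i,\qquad
    M_{ij}:=b\,\delta_{ij}+vb'\,\frac{\partial_iw\cdot\partial_jw}{v^2}.
  \end{align}
  The Gram matrix $(v^{-2}\partial_iw\cdot\partial_jw)$ is positive
  semidefinite with trace one. So the eigenvalues of the symmetric matrix $M$
  lie between $b$ and $b+vb'$, hence in $[\Lambda^{-1}b,\Lambda b]$.

  Let $H(P):=\frac12(\abs P-\gamma)_+^2$. Then $DH$ is Lipschitz continuous
  and $DH(\nabla w)=f\nabla w$ with $f:=(1-\gamma/v)_+$. The function
  \[
    T:=\sum_{i,j}G_{ij}\cdot\partial_i(\eta^2f\,\partial_jw)
  \]
  vanishes almost everywhere on $\{v\leq\gamma\}$. On $\{v>\gamma\}$ we have
  $v\nabla f=(1-f)\nabla v$ and $vf=v-\gamma$, so that \eqref{eq:first} and
  \eqref{eq:second} give
  \begin{align*}
    T&\geq\eta^2\Big(f\Lambda^{-1}b\abs{\nabla v}^2
    +(1-f)\,M\nabla v\cdot\nabla v\Big)
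    +2\eta(v-\gamma)\,M\nabla v\cdot\nabla\eta\\
    &\geq\Lambda^{-1}b\,\eta^2\abs{\nabla v}^2
    -2\Lambda b\,\eta(v-\gamma)\abs{\nabla v}\abs{\nabla\eta}\\
    &\geq\tfrac1{2\Lambda}b\,\eta^2\abs{\nabla v}^2
    -2\Lambda^3b\,(v-\gamma)^2\abs{\nabla\eta}^2 .
  \end{align*}
  We apply Lemma~\ref{lem:chain} to $y=\nabla w$ and $\zeta=\eta^2\chi(t)$,
  and let $\chi$ tend to the indicator function of $\{t<\tau\}$. For almost
  every $\tau\in I$ we obtain
  \[
    \frac12\int_{\{\tau\}\times B}(v-\gamma)_+^2\eta^2\dx
    +\int_{\{t<\tau\}}T\dz
    =\int_{\{t<\tau\}}(v-\gamma)_+^2\,\eta\,\partial_t\eta\dz .
  \]
  Inserting the lower bound for $T$ proves \eqref{eq:energy}.
\end{proof}

For the approximation we need the following standard existence result, see
\cite[Chapter~2]{Lio69} or \cite[Theorem~30.A]{Zei90}. Let $\mathcal A(z,P)$
be continuous on $\overline{Q'}\times\R^{N\times n}$, and Lipschitz continuous
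and strongly monotone in $P$, uniformly in $z$. Then
$\partial_ty=\divergence\mathcal A(z,\nabla y)$ has a solution $y\in
L^2(I;W_0^{1,2}(B))\cap C(\overline I;L^2(B))$ with initial value zero, and
\begin{align}
  \label{eq:identity}
  \frac12\norm{y(\tau)}_{L^2(B)}^2
  +\int_{\{t<\tau\}}\mathcal A(z,\nabla y):\nabla y\dz=0
  \qquad\text{for all }\tau\in\overline I .
\end{align}

For $0<\eps<1$ we truncate the argument of $a$ and define
\[
  a_\eps(s):=a\big(\min\{\max\{s,\eps\},1/\eps\}\big).
\]
This is a regular coefficient, and so is $a_\eps+\sigma(1+a_\eps)$ for every
$\sigma>0$, with the same $\Lambda$. The next lemma takes the place of the
second order theory for \eqref{eq:phicaloric}.

\begin{lemma}
  \label{lem:approx}
  Let $u$ be a weak solution of \eqref{eq:phicaloric} in $2Q$ with
  \[
    K:=\int_{2Q}\abs{\nabla u}^2+\phi(\abs{\nabla u})\dz<\infty .
  \]
  For every $\sigma\in(0,\frac14)$ there are $\eps\in(0,1)$ and a solution
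  $w_\sigma$ of \eqref{eq:regular} with the coefficient
  $b_\sigma:=a_\eps+\sigma(1+a_\eps)$ such that
  \begin{align}
    \label{eq:approx}
    \int\big(1+b_\sigma(\abs{\nabla w_\sigma})\big)\abs{\nabla w_\sigma}^2\dz
    \lesssim K+\sigma,
  \end{align}
  and such that $w_\sigma\to u$ in $L^2(Q')$ as $\sigma\to0$.
\end{lemma}

\begin{proof}
  \emph{Step 1: mollification.} For $0<\delta<\sigma$ let $(\cdot)^\delta$
  denote mollification with a non-negative kernel supported in
  $(0,\delta)\times B_\delta(0)$. On $\overline{Q'}$ it only involves values
  from $2Q$. The functions
  \[
    U:=u^\delta,\qquad F:=\big(A(\nabla u)\big)^\delta,\qquad
    e:=\big(A(\nabla u):\nabla u\big)^\delta-F:\nabla U
  \]
  are smooth on $\overline{Q'}$, and $\partial_tU=\divergence F$. By
  convexity, $\phi(\abs P)\geq\phi(\abs{\nabla u})+A(\nabla u):(P-\nabla u)$
  for every matrix $P$. Mollifying this and using Jensen's inequality, we
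  find
  \begin{align}
    \label{eq:subgrad}
    \phi(\abs P)-\phi(\abs{\nabla U})-F:(P-\nabla U)\geq-e
    \qquad\text{on $\overline{Q'}$, for all }P.
  \end{align}
  As $\delta\to0$ we have $e\to0$ almost everywhere. From
  $\phi'(s)r\leq\phi'(s)s+\phi'(r)r$ we get $\abs e\leq3(A(\nabla u):\nabla
  u)^\delta$. These majorants converge in $L^1(Q')$, since $A(\nabla
  u):\nabla u\lesssim\phi(\abs{\nabla u})$ by \eqref{eq:conseq}. Hence
  $e\to0$ in $L^1(Q')$, and we fix $\delta$ such that
  $\int\abs e\dz\leq\sigma^2$.

  \emph{Step 2: truncation.} Next we fix $\eps$ so small that, on
  $\overline{Q'}$,
  \[
    \abs{\nabla U}\leq1/\eps,\qquad\abs F\leq\phi'(1/\eps),\qquad
    \eps\phi'(\eps)\leq\sigma^2 .
  \]
  Let $\phi_\eps(s):=\int_0^sra_\eps(r)\dr$. The increasing functions
  $\phi_\eps'$ and $\phi'$ agree on $[\eps,1/\eps]$, and on $[0,\eps]$ both
  take values in $[0,\phi'(\eps)]$. Thus $\abs{\phi_\eps-\phi}\leq\sigma^2$ on
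  $[0,1/\eps]$, and \eqref{eq:subgrad} gives
  \begin{align}
    \label{eq:subgradeps}
    \phi_\eps(\abs P)-\phi_\eps(\abs{\nabla U})-F:(P-\nabla U)
    \geq-e-2\sigma^2
  \end{align}
  for $\abs P\leq1/\eps$. Beyond this radius $\phi_\eps'\geq\abs F$, so the
  left-hand side is non-decreasing along rays from the origin. Therefore
  \eqref{eq:subgradeps} holds for all $P$.

  \emph{Step 3: comparison.} Let $b:=b_\sigma$, and let $y$ be the solution
  provided above for $\mathcal A(z,P):=A_b(\nabla U(z)+P)-F(z)$. Since
  $\partial_tU=\divergence F$, the function $w=w_\sigma:=U+y$ solves
  \eqref{eq:regular}. Put $\psi(s):=\frac12s^2+\phi_\eps(s)$. Then $A_b$ is the
  gradient of the convex function $P\mapsto(\phi_\eps+\sigma\psi)(\abs P)$.
  Together with \eqref{eq:subgradeps} for $P=\nabla w$ this shows
  \begin{align*}
    \big(A_b(\nabla w)-F\big):\nabla y
    &\geq(\phi_\eps+\sigma\psi)(\abs{\nabla w})
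    -(\phi_\eps+\sigma\psi)(\abs{\nabla U})-F:\nabla y\\
    &\geq\sigma\psi(\abs{\nabla w})-\sigma\psi(\abs{\nabla U})-e-2\sigma^2 .
  \end{align*}
  We insert this into \eqref{eq:identity} and divide by $\sigma$. For all
  $\tau\in\overline I$,
  \[
    \frac1{2\sigma}\norm{y(\tau)}_{L^2(B)}^2
    +\int_{\{t<\tau\}}\psi(\abs{\nabla w})\dz
    \leq\int\psi(\abs{\nabla U})\dz+c\sigma\leq K+c\sigma .
  \]
  The last step uses $\phi_\eps(\abs{\nabla U})\leq\phi(\abs{\nabla
  U})+\sigma^2$ and Jensen's inequality. The bound on the first term gives
  $w_\sigma-U\to0$ in $L^2(Q')$, and $U\to u$ because $\delta<\sigma$. The
  bound on the second term gives \eqref{eq:approx}, because
  $(1+b(s))s^2=(1+\sigma)(1+a_\eps(s))s^2\lesssim\psi(s)$ by
  \eqref{eq:conseq}.
\end{proof}

\section{$L^\infty$-bounds of the gradient}
\label{sec:bounds}

We first bound the gradient for regular coefficients. Sobolev's inequality
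turns the energy inequality into a gain of integrability.

\begin{lemma}
  \label{lem:gain}
  In the situation of Lemma~\ref{lem:energy},
  \begin{align}
    \label{eq:gain}
    \int b(v)\big((v-\gamma)_+\eta\big)^{2+\frac4n}\dz
    \lesssim E(\gamma,\eta)^{1+\frac2n}.
  \end{align}
\end{lemma}

\begin{proof}
  Let $h:=(v-\gamma)_+\eta$, $g:=\sqrt{b(v)}\,h$ and
  \[
    D:=\sqrt{b(v)}\,\big(\eta\abs{\nabla(v-\gamma)_+}
    +(v-\gamma)_+\abs{\nabla\eta}\big).
  \]
  For almost every time, $g,h\in W_0^{1,2}(B)$. We have
  $\sqrt{b(v)}\,\abs{\nabla h}\leq D$ and, by the first inequality in
  \eqref{eq:conseq}, $\abs{\nabla g}\lesssim D$. Hence also
  $\abs{\nabla(gh)}\lesssim Dh$. With norms taken over $B$, the inequalities of
  H\"older and Sobolev give
  \begin{align*}
    \int_Bg^2h^{\frac4n}\dx
    &\leq\norm g_{\frac{2n}{n-2}}^2\norm h_2^{\frac4n}
    \lesssim\norm{\nabla g}_2^2\norm h_2^{\frac4n}
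    &&\text{if }n\geq3,\\
    \int_Bg^2h^{\frac4n}\dx
    &\leq\norm{gh}_{\frac n{n-1}}^2\norm h_2^{\frac4n-2}
    \lesssim\norm{\nabla(gh)}_1^2\norm h_2^{\frac4n-2}
    &&\text{if }n\leq2,
  \end{align*}
  where $\frac n{n-1}=\infty$ for $n=1$. In both cases the right-hand side is
  at most $c\norm D_2^2\norm h_2^{4/n}$. Now integrate over $I$. By
  \eqref{eq:energy}, both $\sup_I\norm h_2^2$ and $\int D^2\dz$ are at most
  $cE(\gamma,\eta)$.
\end{proof}

\begin{lemma}
  \label{lem:small}
  There is $c_1=c_1(n,\Lambda)>0$ with the following property. Let $b$ be a
  regular coefficient, $w$ a solution of \eqref{eq:regular},
  $v:=\abs{\nabla w}$ and $0<\kappa\leq1$. If
  \begin{align}
    \label{eq:small}
    b(s)s^{\frac4n}\geq\kappa^{\frac2n}\quad\text{for all }s\geq1
    \qquad\text{and}\qquad
    \int\big(1+b(v)\big)v^2\dz\leq c_1\kappa,
  \end{align}
  then $v\leq2$ almost everywhere in $Q$.
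\end{lemma}

\begin{proof}
  Fix a smooth function $\theta\colon\overline{Q'}\to[0,3]$, depending only on
  $n$, which equals $3$ on $Q$ and vanishes near the parabolic boundary of
  $Q'$. On $Q'$ we define
  \[
    m:=\min\{v,\theta\},\qquad
    \mathrm d\mu:=\kappa^{-1}\big(1+b(v)\big)v^2\dz,\qquad
    W(\gamma):=\int(m-\gamma)_+\dmu .
  \]
  It suffices to show that $W(2)=0$. Note that $W$ is non-increasing and
  Lipschitz continuous, with $W'(\gamma)=-\mu\{m>\gamma\}$ for almost every
  $\gamma$.

  Let $\gamma\in[1,2]$ and $\eta:=(\theta-\gamma)_+$. The integrand of
  $E(\gamma,\eta)$ vanishes almost everywhere outside $\{m>\gamma\}$, so
  \[
    E(\gamma,\eta)\lesssim\kappa\,\mu\{m>\gamma\}.
  \]
  On $\{m>\gamma\}$ we have $\eta\geq m-\gamma$ and $v-\gamma\geq
  v(1-\gamma/m)\geq\frac13v(m-\gamma)$. Moreover $v\geq1$ on this set, and
  thus
  \[
    b(v)v^{\frac4n}\geq\max\big\{\kappa^{\frac2n},b(v)\big\}
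    \geq\tfrac12\kappa^{\frac2n}\big(1+b(v)\big).
  \]
  We insert these bounds into \eqref{eq:gain}. The factor
  $\kappa^{1+\frac2n}$ cancels and we are left with
  \[
    \int(m-\gamma)_+^q\dmu\lesssim\mu\{m>\gamma\}^{1+\frac2n},
    \qquad q:=4+\tfrac8n .
  \]
  By H\"older's inequality,
  \[
    W(\gamma)\leq\Big(\int(m-\gamma)_+^q\dmu\Big)^{\frac1q}
    \mu\{m>\gamma\}^{1-\frac1q}
    \lesssim\mu\{m>\gamma\}^{1+\frac1{2n+4}} .
  \]
  With $\beta:=\frac1{2n+5}$ this says that
  \[
    W'\leq-c_2W^{1-\beta}\qquad\text{almost everywhere in }[1,2].
  \]
  If $W(2)>0$, then $W^\beta$ is Lipschitz continuous on $[1,2]$ with
  $(W^\beta)'\leq-c_2\beta$, whence $W(1)^\beta>c_2\beta$. On the other hand
  $W(1)\leq2\mu(Q')\leq2c_1$. This is a contradiction for
  $c_1:=\frac12(c_2\beta)^{1/\beta}$.
\end{proof}

It remains to rescale and to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{thm:level}]
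  We replace $u$ and $\phi$ by
  \[
    \tilde u(t,x):=\frac{u(t_0+\alpha R^2t,\,x_0+Rx)}{\lambda R}
    \qquad\text{and}\qquad
    \tilde\phi(s):=\frac\alpha{\lambda^2}\,\phi(\lambda s).
  \]
  This preserves \eqref{eq:phicaloric} and $\Lambda$. Since
  $\tilde\rho(s)=\alpha^{n/2}\lambda^{-2}\rho(\lambda s)$, both sides of
  \eqref{eq:level} are multiplied by $\alpha\lambda^{-2}$. So we may assume
  that $\alpha=\lambda=1$ and $Q=(-1,0)\times B_1(0)$. Then \eqref{eq:level}
  reads
  \[
    K\leq c_0\abs{2Q}\,\kappa,\qquad
    \kappa:=\inf_{s\geq1}\min\{\rho(s),s^2\}\leq1,
  \]
  with $K$ from Lemma~\ref{lem:approx}. If $\kappa=0$, then $\nabla u=0$ in
  $2Q$. Otherwise let $w_\sigma$, $b_\sigma$ and $\eps$ be as in that lemma.
  For $s\geq1$ and $r:=\min\{s,1/\eps\}\geq1$ we have, using
  $r\phi'(r)\geq\phi(r)$,
  \[
    b_\sigma(s)s^{\frac4n}\geq a(r)r^{\frac4n}\geq\phi(r)r^{\frac4n-2}
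    =\rho(r)^{\frac2n}\geq\kappa^{\frac2n}.
  \]
  This is the first condition in \eqref{eq:small}. If $c_0=c_0(n,\Lambda)$ is
  small enough, the second one follows from \eqref{eq:approx} for all small
  $\sigma$. Lemma~\ref{lem:small} gives $\abs{\nabla w_\sigma}\leq2$ in $Q$.
  As $w_\sigma\to u$ in $L^2(Q)$, the gradients converge weakly-$*$ in
  $L^\infty(Q)$, and $\abs{\nabla u}\leq2$ in $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We may assume that $S:=\sup_Q\abs{\nabla u}\in(0,\infty]$. Take any
  $s_1,s_2\in(0,S)$ and put $\lambda:=\frac12\max\{s_1,s_2\}$. Since
  $2\lambda<S$, Theorem~\ref{thm:level} shows that \eqref{eq:level} fails. For
  every $s\geq\lambda$ we have $s_2^2\leq4s^2$ and, by the doubling property
  of $\phi$, $\rho(s_1)\lesssim\rho(s_1/2)\leq L\rho(s)$. Hence
  \[
    \min\bigg\{\frac{\rho(s_1)}{\alpha^{\frac{2-n}2}},
    \frac{s_2^2}\alpha\bigg\}
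    \lesssim L\inf_{s\geq\lambda}
    \min\bigg\{\frac{\rho(s)}{\alpha^{\frac{2-n}2}},\frac{s^2}\alpha\bigg\}
    \leq\frac L{c_0}\fint_{2Q}\frac{\abs{\nabla u}^2}\alpha
    +\phi(\abs{\nabla u})\dz .
  \]
  Taking the supremum over $s_1$ and $s_2$ yields \eqref{eq:main}.
\end{proof}

\end{document}
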